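\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{illust}{Illustration}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\Hz}{\mathbb H}
\newcommand{\Sz}{\mathbb S}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cF}{\mathcal F_b^r}
\newcommand{\cG}{\mathcal G_\gamma^d}
\newcommand{\cR}{\mathcal R_n}
\newcommand{\cE}{\mathcal E}
\newcommand{\MM}{\mathfrak M_n}
\newcommand{\hb}{\widehat\beta}
\newcommand{\tb}{\widetilde\beta}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pen}{\operatorname{pen}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The exact price of adaptation in functional linear regression}
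\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the slope function of a functional linear model under a weighted quadratic loss, knowing neither its regularity nor the covariance operator of the regressor. Comte and Johannes [\emph{Ann. Statist.} \textbf{40} (2012) 2765--2797] attain minimax rates adaptively for certain classes, assuming moments of order 64. For every decay of the eigenvalues, we determine exactly which rates can be attained simultaneously over ellipsoids of slope functions. Our upper and lower bounds match up to a constant for every sample size. They yield a necessary and sufficient condition for adaptation without loss; for eigenvalues $\exp(-j^{2a})$ it reads $a\le1/4$. The estimator is fully data-driven and requires only a finite variance of the error and a small-ball condition on the regressor. For Gaussian errors, a second data-driven estimator attains the minimax risk with asymptotic constant one in the standard nonparametric configurations, although the covariance operator need not be diagonal in the basis defining the ellipsoids.
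\end{abstract}

\section{Introduction}

The functional linear model relates a real response $Y$ to a random element $X$ of a separable Hilbert space $\Hz$ through
\begin{equation}\label{model}
Y=\ip{\beta}{X}+\sigma\epsilon,\qquad\sigma>0.
\end{equation}
The regressor is centred, satisfies $\Ex\|X\|^2<\infty$ and has covariance operator $\Gamma$. The error $\epsilon$ is independent of $X$, with mean zero and variance one. We wish to recover the slope $\beta\in\Hz$ from $n$ independent copies of $(Y,X)$. As $\Gamma$ is nuclear and unknown, this is an ill-posed problem whose operator has to be estimated as well; see \cite{HH}.

We work in the framework of Cardot and Johannes \cite{CJ10}, which involves three sequences of weights. The loss is a weighted norm $\|\cdot\|_\omega^2$; suitable choices of $\omega$ give the prediction error and the error of estimating $\beta$ or its derivatives. The slope lies in an ellipsoid $\cF$ with weights $b$, and $\Gamma$ belongs to a class $\cG$ of operators with eigenvalues of order $\gamma_j$. Only $\omega$ is known. Two quantities govern the problem:
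\[
V_m:=\sum_{j\le m}\frac{\omega_j}{\gamma_j},\qquad \Delta_m:=\max_{j\le m}\frac{\omega_j}{\gamma_j}.
\]

Comte and Johannes \cite[Theorems 3.2 and 3.4]{CJ12} select the dimension of a thresholded projection estimator from the data. They bound its maximal risk by a multiple of
\begin{equation}\label{diamond}
R_n^\diamond=\min_{m\le M_n^-}\max\Big(\frac{\omega_m}{b_m},\ \frac{m\Delta_m}{n}\,\frac{\log(\Delta_m\vee(m+2))}{\log(m+2)}\Big),\qquad\text{where }M_n^-\le n^{1/4},
\end{equation}
if $X$ and $\epsilon$ are Gaussian or have moments of order 64. This is the minimax rate for many classes, but not for all, and it is left open when a loss is unavoidable. They also point out that their constant does not tend to one. Later adaptive procedures treat particular losses, such as prediction \cite{CY,BMR} or the integrated squared error under polynomial decay \cite{CZZ}. Recent work addresses discretely observed regressors \cite{YY}, which we do not consider.

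More is known for Gaussian inverse problems with a known operator. Tsybakov \cite{T00} showed that adaptation can cost a logarithmic factor in severely ill-posed problems; see also \cite{CGLT}. Spokoiny and Willrich \cite{SW} and Li and Werner \cite{LW} obtain oracle inequalities whose remainder is the largest variance times a logarithm, the form that appears below. Exact constants go back to Pinsker \cite{Pi}. They are attained adaptively in diagonal problems \cite{CGPT} and for standardized regressors \cite{GT}. Meister \cite{Me} derives exact minimax constants in model \eqref{model} through asymptotic equivalence. Pathak, Wainwright and Xiao \cite{PWX} determine the minimax risk over a known ellipsoid for a general random design within a factor four, and more precisely in examples.

In this paper we settle the question of adaptive rates in the framework of \cite{CJ10,CJ12}. For $1\le t\le\infty$ let
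\begin{equation}\label{rate}
\delta_m(t):=V_m+\Delta_m\log_+\frac{\Delta_m}{t},\qquad
R_n(t):=\min_{m\ge1}\max\Big(\frac{\delta_m(t)}n,\frac{\omega_{m+1}}{b_{m+1}}\Big).
\end{equation}
The minimax rate is $R_n^*:=R_n(\infty)$. We construct an estimator, depending only on the data, $\omega$ and $t$, whose maximal risk is at most a multiple of $R_n(t)+t/n$ for all $b$ and $\gamma$ (Theorem \ref{upper}). Conversely, every estimator with risk at most $t/n$ at $\beta=0$ has maximal risk at least a multiple of $R_n(t)$ (Theorem \ref{lower}). Since zero belongs to every ellipsoid, these two bounds identify all simultaneously attainable rates (Corollary \ref{region}). In particular, the minimax rate can be attained for all $b$ at once if and only if
\begin{equation}\label{iff}
\sup_{m\ge1}\frac{\Delta_m\log\Delta_m}{V_m}<\infty,
\end{equation}
and then the choice $t=1$ attains it (Corollary \ref{free}). No moment beyond the second is needed. Finally, for Gaussian errors a second estimator attains the minimax risk with constant $1+o(1)$ in all three configurations studied in \cite{CJ12}, except where the rate is parametric or nearly so (Theorem \ref{sharp}).

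Our estimators differ from that of \cite{CJ12}. The first combines regressions on subsamples, as in \cite{HS}, with the median-of-means geometry of Lugosi and Mendelson \cite{LM}, the small-ball method \cite{KM} and Lepski's method \cite{Le}. It needs no penalty, owing to a sign-change argument that holds uniformly in the dimension (Lemma \ref{sign}). The use of sign changes to calibrate confidence statements is classical \cite{Ha}. The lower bound is a constrained risk inequality in the manner of \cite{Le,BL}.

The paper is organized as follows. Section \ref{secmet} constructs the first estimator and presents the two key arguments. Section \ref{secmm} contains the lower and upper bounds, their consequences and the result on exact constants. The longer proofs are given in the Appendix.

\section{Methodology}\label{secmet}

Fix an orthonormal basis $\{\psi_j\}_{j\ge1}$ of $\Hz$ and write $[h]_j:=\ip h{\psi_j}$. Let $\Hz_m$ be the span of $\psi_1,\dots,\psi_m$, with $\Hz_0:=\{0\}$. Let $\Pi_m$ be the orthogonal projection onto $\Hz_m$ and $\Pi_m^\perp:=\Id-\Pi_m$. A positive sequence $w$ defines an inner product $\ip fh_w:=\sum_jw_j[f]_j[h]_j$, a norm $\|\cdot\|_w$ and a diagonal operator $\nabla_w$. We put $\Sz_m:=\{u\in\Hz_m:\|u\|_\omega=1\}$ and $x\otimes x:=\ip\cdot xx$. Throughout this section $t\in[1,\infty)$ is fixed; the default choice is $t=1$.

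\subsection{Pilot estimators}

For $i\le\lfloor n/2\rfloor$ set $X_i':=(X_{2i}-X_{2i-1})/\sqrt2$, and define $Y_i'$ and $\epsilon_i'$ in the same way. These variables again obey \eqref{model} with covariance operator $\Gamma$, and the errors are now symmetric.

Let $M:=\lfloor\sqrt n\rfloor$. To each level $k\ge1$ we attach
\[
\rho_k:=2^k\sqrt{t/n},\qquad K:=7000\,k,\qquad N:=\big\lfloor\lfloor n/2\rfloor/K\big\rfloor,
\]
and $K$ disjoint groups $I_1,\dots,I_K$ of $N$ indices each. In each group we compute a least squares estimator with a ridge penalty on the coordinates beyond $M$ only:
\[
A_g:=\sum_{i\in I_g}X_i'\otimes X_i'+\Pi_M^\perp,\qquad Z_g:=\Pi_MA_g^{-1}\sum_{i\in I_g}Y_i'X_i'.
\]
Then
\begin{equation}\label{dec}
Z_g=\Pi_M\beta+B_g+W_g,\qquad B_g:=-\Pi_MA_g^{-1}\Pi_M^\perp\beta,\qquad W_g:=\sigma\Pi_MA_g^{-1}\sum_{i\in I_g}\epsilon_i'X_i'.
\end{equation}
If $A_g$ is not invertible, we set $Z_g:=W_g:=0$ and $B_g:=-\Pi_M\beta$. The law of $(W_1,\dots,W_K)$ is invariant under changes of the signs of its components.

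\subsection{Data-driven estimator}

Call $\vartheta\in\Hz_m$ a \emph{centre in $\Hz_m$} at level $k$ if
\[
\#\{g:\ip{Z_g-\vartheta}u_\omega>\rho_k\}\le K/20\qquad\text{for all }u\in\Sz_m.
\]
Each $u$ confines $\vartheta$ to a closed half-space, so the centres form a closed convex set. Let $\widehat m$ be the largest $m\in\{0,\dots,M\}$ for which this set is nonempty, and let $\hb_k$ be its element of least $\omega$-norm. This is a semialgebraic, hence measurable, function of $Z_1,\dots,Z_K$. For $k>\log_2n$ we put $\hb_k:=0$ instead. Our estimator is
\begin{equation}\label{est}
\hb^{(t)}:=\hb_{\widehat k},\qquad\widehat k:=\min\{k\ge1:\|\hb_k-\hb_l\|_\omega\le8\rho_l\text{ for all }l>k\}.
\end{equation}

The procedure estimates neither $\sigma$ nor the variance of the pilots. It does not need to, because symmetric noise of any size is unlikely to produce a centre far from the truth in any dimension.

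\begin{lem}\label{sign}
Let $W_1,\dots,W_K$ be random elements of $\Hz_M$ whose joint law is invariant under sign changes, and let $\rho>0$. The probability that there exist $m\le M$ and $v\in\Hz_m$ with
\begin{equation}\label{decep}
\|v\|_\omega>2\rho\quad\text{and}\quad\#\{g:|\ip{W_g-v}u_\omega|>\rho\}\le K/8\ \text{ for all }u\in\Sz_m
\end{equation}
is at most $2e^{-K/8}$.
\end{lem}

\begin{proof}
Fix the values of $W_1,\dots,W_K$. Call $e\in\{\pm1\}^K$ deceptive if $(e_gW_g)_g$ satisfies \eqref{decep} for some $m$ and $v$. It suffices to show that the proportion of deceptive vectors is at most $2e^{-K/8}$.

Choose a deceptive $e$ with witness $(m,v)$ such that $m$ is as small as possible, and put $u:=v/\|v\|_\omega$. Then $e_g\ip{W_g}u_\omega>\rho$ for all but $K/8$ indices. Let $e'$ be any deceptive vector, with witness $(m',v')$. As $m'\ge m$, we have $u\in\Sz_{m'}$. Hence all but $K/8$ of the numbers $e_g'\ip{W_g}u_\omega$ lie in one interval of length $2\rho$. Such an interval cannot meet both $(\rho,\infty)$ and $(-\infty,-\rho)$. Therefore $e_ge_g'$ is constant outside a set of at most $K/4$ indices, and $e'$ is within Hamming distance $K/4$ of $e$ or of $-e$. Hoeffding's inequality bounds the proportion of such vectors by $2e^{-K/8}$.
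\end{proof}

The second argument converts accuracy at each sufficiently high level into a risk bound.

\begin{prop}\label{lepski}
Suppose that $P(\|\hb_k-\beta\|_\omega>4\rho_k)\le4\cdot8^{-k}$ for all $k\ge k_\circ$, where $k_\circ\ge1$. Then $\Ex\|\hb^{(t)}-\beta\|_\omega^2\le864\,\rho_{k_\circ}^2$.
\end{prop}

\begin{proof}
If $\|\hb_l-\beta\|_\omega\le4\rho_l$ for all $l\ge k$, then $\widehat k\le k$, and hence $\|\hb^{(t)}-\beta\|_\omega\le8\rho_k+4\rho_k$. Thus $P(\|\hb^{(t)}-\beta\|_\omega>12\rho_k)\le5\cdot8^{-k}$ for $k\ge k_\circ$. The risk is therefore at most $144\rho_{k_\circ}^2+720\sum_{k\ge1}\rho_{k+1}^28^{-k}$, and the last sum equals $4t/n\le\rho_{k_\circ}^2$.
\end{proof}

\section{Minimax-optimality}\label{secmm}

\subsection{Notations and basic assumptions}

Write $\|h\|_\Gamma^2:=\ip{\Gamma h}h$. For $r>0$ and $d\ge1$ let
\[
\cF:=\{h\in\Hz:\|h\|_b^2\le r\},\qquad\cG:=\{\Gamma:d^{-1}\nabla_\gamma\preceq\Gamma\preceq d\,\nabla_\gamma\},
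\]
where $\preceq$ is the order of quadratic forms. The class in \cite{CJ12} is defined by $d^{-2}\nabla_\gamma^2\preceq\Gamma^2\preceq d^2\nabla_\gamma^2$. It is contained in $\cG$ because the square root is operator monotone.

\begin{assumption}\label{aseq}
The sequences $\omega$, $b$ and $\gamma$ are positive with $\omega_1=b_1=\gamma_1=1$. The sequences $1/b$, $\omega/b$ and $\gamma$ are nonincreasing, and $\sum_j\gamma_j\le\Sigma<\infty$.
\end{assumption}

This assumption is in force from now on. Given $\omega$, we call a sequence $b$ satisfying it \emph{admissible}. In contrast to \cite{CJ12}, we impose nothing on $\gamma^2/\omega$.

\begin{assumption}\label{aball}
For some $\eta\ge2$ we have $\|h\|_\Gamma\le\eta\,\Ex|\ip Xh|$ for all $h\in\Hz$.
\end{assumption}

This is a form of the small-ball condition. By H\"older's inequality it follows from a uniform bound on the $q$th moments of $\ip Xh/\|h\|_\Gamma$ for any $q>2$. In particular it follows from the assumptions of \cite{CJ12}. It cannot simply be omitted. Indeed, multiplying $X$ by $\zeta/\sqrt\pi$, with $\zeta$ an independent Bernoulli($\pi$) variable, preserves $\Gamma$ but makes all regressors vanish with probability at least $1-n\pi$.

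We denote by $\cR[\tb;b]$ the supremum of $\Ex\|\tb-\beta\|_\omega^2$ over $\beta\in\cF$, over all laws of $X$ with $\Gamma\in\cG$ satisfying Assumption \ref{aball}, and over all laws of $\epsilon$ with mean zero and variance one. Gaussian laws are included. We write $R_n(t;b)$ and $R_n^*(b)$ when the dependence on $b$ matters.

\begin{illust}\label{ill1}
Let $\omega_j=j^{2s}$ and $p>0$. The first three configurations are those of \cite{CJ12}, without the restriction $s>-2a$.
\begin{itemize}
\item[{[P-P]}] $b_j=j^{2p}$ and $\gamma_j=j^{-2a}$, with $a>1/2$ and $s<p$.
\item[{[E-P]}] $b_j=\max(\exp(j^{2p}-1),\omega_j)$ and $\gamma_j=j^{-2a}$, with $a>1/2$. The maximum alters finitely many terms and makes $b$ admissible.
\item[{[P-E]}] $b_j=j^{2p}$ and $\gamma_j=\exp(1-j^{2a})$, with $a>0$ and $s<p$.
\item[{[E-E]}] $b_j=\gamma_j^{-p}$ and $\gamma_j=\exp(1-j^{2a})$, with $0<a\le1/2$ and $s=0$.
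\end{itemize}
\end{illust}

\subsection{A lower bound for adaptive estimation}

The next bound holds for each individual law of the regressor, even if the estimator is allowed to know that law. Its proof is in Appendix \ref{applower}.

\begin{theo}\label{lower}
Let $\epsilon$ be standard normal and let $X$ have any law with $\Gamma\in\cG$. There is a constant $c=c(\sigma,r,d)>0$ such that, for all $n\ge1$ and $1\le t\le\infty$, every estimator $\tb$ with $\Ex\|\tb\|_\omega^2\le t/n$ under $\beta=0$ satisfies
\[
\sup_{\beta\in\cF}\Ex\|\tb-\beta\|_\omega^2\ge c\,R_n(t).
\]
\end{theo}

For $t=\infty$ the constraint is void, and we obtain the minimax lower bound $cR_n^*$.

\subsection{Optimality of the data-driven estimation procedure}

We first control a single level. The proof is in Appendix \ref{applevel}.

\begin{prop}\label{level}
Let $\beta\in\cF$, $\Gamma\in\cG$, and let Assumption \ref{aball} hold. There are $n_0$ and $C_1\ge1$, depending only on $\sigma,r,d,\eta,\Sigma$, with the following property. If $n\ge n_0$, $1\le k\le\log_2n$, and
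\begin{equation}\label{cond}
\rho_k^2\ge C_1\Big(\frac{V_m+k\Delta_m}n+\frac{\omega_{m+1}}{b_{m+1}}\Big)
\end{equation}
for some $1\le m\le M$, then $P(\|\hb_k-\beta\|_\omega>4\rho_k)\le4\cdot8^{-k}$.
\end{prop}

\begin{theo}\label{upper}
There is a constant $C$, depending only on $\sigma,r,d,\eta,\Sigma$, such that for all $n\ge1$, all $t\in[1,\infty)$ and all $\omega,b,\gamma$ satisfying Assumption \ref{aseq},
\[
\cR[\hb^{(t)};b]\le C\{R_n(t)+t/n\}.
\]
In particular, $\cR[\hb^{(1)};b]\le2C\,R_n(1)$.
\end{theo}

\begin{proof}
We may assume $n_0\ge r$. Let $n\ge n_0$. For $k>\log_2n$ we have $\|\hb_k-\beta\|_\omega^2\le r\le n\le\rho_k^2$. Now let $k\le\log_2n$. By Lemma \ref{balance} there is $m\le M$ with $\delta_m(t)/n\le R_n(t)$ and $\omega_{m+1}/b_{m+1}\le\Sigma R_n(t)$. Using $\log x\le x$ we get
\[
k\le\log4^k=\log\frac{4^kt}{2C_1\Delta_m}+\log\frac{\Delta_m}t+\log(2C_1)\le\frac{n\rho_k^2}{2C_1\Delta_m}+\log_+\frac{\Delta_m}t+\log(2C_1).
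\]
Since $\Delta_m\le V_m$, it follows that
\[
C_1k\Delta_m/n\le\rho_k^2/2+C_1(1+\log(2C_1))R_n(t).
\]
Hence \eqref{cond} holds as soon as $\rho_k^2\ge C_2R_n(t)$, where $C_2:=2C_1(2+\log(2C_1)+\Sigma)$. The smallest such $k\ge1$ satisfies $\rho_k^2\le4\max(C_2R_n(t),t/n)$, and Proposition \ref{lepski} gives the claim.

If $n<n_0$, apply Proposition \ref{lepski} with the smallest $k_\circ>\log_2n$ such that $4^{k_\circ}\ge nr$. This $k_\circ$ is bounded in terms of $n_0$ and $r$, so $\rho_{k_\circ}^2\le Ct/n$. The last assertion follows from $R_n(1)\ge1/n$.
\end{proof}

\begin{rem}
The choice $t=nR_n^*$ gives $R_n(t)=R_n^*$. Thus $R_n^*$ is the minimax rate for all sequences in Assumption \ref{aseq}, without the balance condition $\xi>0$ of \cite[Section 3.2]{CJ12}. Comparing \eqref{diamond} with \eqref{rate} shows that $R_n(1)\le3R_n^\diamond$ in all cases. So the bound for $\hb^{(1)}$ is never worse in order than those of \cite{CJ12}. The numerical constants in \eqref{est} were chosen to keep the proofs short and are not meant for practical use.
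\end{rem}

Theorems \ref{lower} and \ref{upper} together decide whether any prescribed family of rates can be attained.

\begin{coro}\label{region}
Fix $\omega$ and $\gamma$. Let $\mathcal B$ be any nonempty set of admissible sequences, let $\varphi_n(b)>0$ for $n\ge1$ and $b\in\mathcal B$, and put $t_n:=\max\{1,n\inf_{b\in\mathcal B}\varphi_n(b)\}$. Estimators $\tb_n$ with
\[
\sup_{n\ge1,\,b\in\mathcal B}\frac{\cR[\tb_n;b]}{\varphi_n(b)}<\infty\qquad\text{exist if and only if}\qquad\sup_{n\ge1,\,b\in\mathcal B}\frac{R_n(t_n;b)}{\varphi_n(b)}<\infty.
\]
In that case one may take $\tb_n=\hb^{(t_n)}$.
\end{coro}

\begin{proof}
Sufficiency follows from Theorem \ref{upper}, since $t_n/n\le\varphi_n(b)+R_n(t_n;b)$. Conversely, let the first supremum be at most $C$, where $C\ge1$. As zero lies in every ellipsoid, the risk of $\tb_n$ at zero is at most $Ct_n/n$. Theorem \ref{lower} gives $C\varphi_n(b)\ge cR_n(Ct_n;b)$. It remains to note that $\delta_m(t)\le(1+\log C)\,\delta_m(Ct)$.
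\end{proof}

\begin{coro}\label{free}
Fix $\omega$ and $\gamma$. If \eqref{iff} holds, then $\cR[\hb^{(1)};b]\le CR_n^*(b)$ for all $n$ and all admissible $b$, with $C$ independent of $n$ and $b$. If \eqref{iff} fails, there are two admissible sequences $b$ and $b'$ such that no sequence of estimators has both maximal risk $O(R_n^*(b))$ over $\cF$ and maximal risk $O(R_n^*(b'))$ over $\mathcal F_{b'}^r$. This remains so for Gaussian errors and a known law of $X$.
\end{coro}

\begin{proof}
Under \eqref{iff}, $\delta_m(1)/V_m$ is bounded, and Theorem \ref{upper} applies.

If \eqref{iff} fails, then $\Delta$ is unbounded, since $\Delta_m\le V_m$. We can choose $m_0<m_1<\cdots$ with
\[
\Delta_{m_i}\log\Delta_{m_i}/V_{m_i}\to\infty\qquad\text{and}\qquad V_{m_{i-1}}\le\Delta_{m_i}^{1/2}.
\]
Start from the admissible sequence $b_j^\circ:=\prod_{l<j}2\max(1,\omega_{l+1}/\omega_l)$ and set
\[
b_j:=b_j^\circ\prod_{i\ge1:\,m_i<j}n_i,\qquad b_j':=b_j^\circ\prod_{i\ge1:\,m_{i-1}<j}n_i.
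\]
The integers $n_1<n_2<\cdots$ are chosen recursively so that $n_i\ge\delta_{m_i}(1)\,b_{m_i}/\omega_{m_i}$. This is possible because $b_{m_i}$ involves only $n_1,\dots,n_{i-1}$. Both sequences are admissible. By \eqref{rate} and Lemma \ref{balance}, for every $t\ge1$,
\[
n_iR_{n_i}^*(b')\le\Delta_{m_i}^{1/2},\qquad n_iR_{n_i}^*(b)\le V_{m_i},\qquad n_iR_{n_i}(t;b)\ge\delta_{m_i}(t).
\]
An estimator that is rate-optimal for $b'$ thus has risk at most $C\Delta_{m_i}^{1/2}/n_i$ at zero when $n=n_i$. By Theorem \ref{lower}, its maximal risk for $b$ is at least $c\Delta_{m_i}\log(\Delta_{m_i}^{1/2}/C)/n_i$. The ratio of this bound to $R_{n_i}^*(b)$ tends to infinity.
\end{proof}

\begin{illust}[continued]
Let $\omega_j=j^{2s}$, and write $\sim$ for equality of order. For $\gamma_j=j^{-2a}$, condition \eqref{iff} always holds. For $\gamma_j=\exp(1-j^{2a})$ we have $V_m/\Delta_m\sim m^{(1-2a)_+}$ and $\log\Delta_m\sim m^{2a}$, so \eqref{iff} holds if and only if $a\le1/4$.

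In the first three configurations $R_n(1)\sim R_n^*$ for all values of the parameters, so $\hb^{(1)}$ is minimax-optimal. The result in \cite[Proposition 3.6]{CJ12} requires $s+a\ge0$ in [P-P] and [E-P]. The rates are as follows.
\begin{itemize}
\item[{[P-P]}] $R_n^*\sim n^{-2(p-s)/(2p+2a+1)}$, $n^{-1}\log n$ or $n^{-1}$, according as $s+a$ is greater than, equal to or less than $-1/2$.
\item[{[E-P]}] $R_n^*\sim n^{-1}(\log n)^{(1+2s+2a)/(2p)}$, $n^{-1}\log\log n$ or $n^{-1}$ in the same three cases.
\item[{[P-E]}] $R_n^*\sim(\log n)^{-(p-s)/a}$.
\item[{[E-E]}] With $\nu:=1/(2a)$,
\[
R_n^*\sim\Big(\frac{(\log n)^{\nu-1}}n\Big)^{p/(p+1)},\qquad R_n(1)\sim\Big(\frac{(\log n)^{\max(\nu-1,1)}}n\Big)^{p/(p+1)}.
\]
\end{itemize}
In [E-E] the bound \eqref{diamond} has at best $(\log n)^{\nu+1}/\log\log n$ in the numerator, so it is suboptimal for every $a$. Our bound is minimax for $a\le1/4$. For $a>1/4$ its loss is shared by every estimator that is optimal, even up to logarithms, for one value $p'>p$. Indeed, Theorem \ref{lower} then applies with $t=n^{1/(p'+1)+o(1)}$, for which $R_n(t)\sim R_n(1)$. For $a=1/2$ this is the phenomenon found in \cite{T00}.
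\end{illust}

\subsection{Adaptation with asymptotic constant one}\label{secsharp}

Let now $\epsilon$ be standard normal. Fix $q>2$, and let $\mathcal P$ be the set of laws of $X$ with $\Gamma\in\cG$ and $\Ex|\ip Xh|^q\le\eta^q\|h\|_\Gamma^q$ for all $h$. For $P\in\mathcal P$ put
\[
\MM(P):=\inf_{\tb}\sup_{\beta\in\cF}\Ex\|\tb-\beta\|_\omega^2,
\]
where the estimators may depend on $P$, $\sigma$, $b$ and $r$. Since $\Gamma$ need not be diagonal, coordinatewise shrinkage is no longer sufficient. We select instead, by sample splitting as in \cite{Ne}, among linear minimax rules for a net of ellipsoids.

For large $n$ let
\[
\ell:=\log\log n,\qquad n_1:=n-\lceil n/\ell\rceil,\qquad\bar M:=\lfloor n/\log n\rfloor,\qquad\Lambda_m:=\log(m\log n).
\]
We identify $\Hz_m$ with $\mathbb R^m$. For $m\le\bar M$ let $S_m:=(\sum_{i\le n_1}\Pi_mX_i\otimes\Pi_mX_i)^{-1}$, and let $\bar\beta_m$ be the least squares estimator in $\Hz_m$ based on the first $n_1$ observations. For positive $w_1,\dots,w_m$ let $H_w$ be the unique minimizer, over $m\times m$ matrices $H$, of the strictly convex function
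\begin{equation}\label{crit}
\sup_{\|h\|_w\le1}\|Hh-h\|_\omega^2+\tr(\nabla_\omega HS_mH^{\top}).
\end{equation}
The \emph{candidates} of dimension $m\in\{1,\dots,\bar M\}$ are $\Pi_m\bar\beta_{\bar M}$ and the vectors $H_w\bar\beta_m$. Here $w$ ranges over the nondecreasing sequences that take at most $\Lambda_m^3$ distinct values, all in the grid $\{e^{i/\ell}:i\in\mathbb Z,\ |i|\le\log^2n\}$. Zero is a candidate of dimension $0$, and it is the only candidate if $S_{\bar M}$ does not exist.

From the remaining observations we form
\[
A:=\sum_{i>n_1}X_i\otimes X_i+\Id,\qquad Z:=A^{-1}\sum_{i>n_1}Y_iX_i,\qquad v_m:=\sup_{u\in\Sz_m}\ip{A^{-1}\nabla_\omega u}{\nabla_\omega u}.
\]
Set $\pen_m:=\ell^2v_m\{\Lambda_m^4+\log_+(nv_m)\}$ and $\pen_0:=0$. Let $\check\beta$ minimize
\[
\|f\|_\omega^2-2\ip fZ_\omega+\pen_{m(f)}
\]
over the candidates $f$, where $m(f)$ denotes the dimension. It depends only on the data and $\omega$.

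\begin{assumption}\label{asharp}
The sequence $\Delta_j/\gamma_j$ grows at most polynomially, and there are integers $1\le m=m_n\le\bar M$ with
\[
\frac{\omega_{m+1}}{b_{m+1}}+\frac{\Delta_m\gamma_{m+1}}{b_{m+1}}+\frac{\Delta_m\Lambda_m^7}n=o(R_n^*).
\]
\end{assumption}

\begin{theo}\label{sharp}
Under Assumption \ref{asharp}, and also in configuration \textup{[P-E]},
\[
\lim_{n\to\infty}\ \sup_{P\in\mathcal P}\ \frac{\sup_{\beta\in\cF}\Ex\|\check\beta-\beta\|_\omega^2}{\MM(P)}=1.
\]
\end{theo}

The proof is in Appendix \ref{appsharp}.

\begin{illust}[continued]
Assumption \ref{asharp} holds in [P-P] and [E-P] whenever $s+a>-1/2$. In [P-P] take $m=\lceil n^{1/(2p+2a+1)}\log n\rceil$ if $s+a\ge0$, and $m=\bar M$ otherwise. In [E-P] take $m=\lceil(2\log n)^{1/(2p)}\rceil$. In these cases and in [P-E], the constant in the adaptation inequality (1.2) of \cite{CJ12} can thus be replaced by $1+o(1)$. We do not determine the exact constant for $s+a\le-1/2$ in [P-P] and [E-P], in [E-E], or for non-Gaussian errors.
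\end{illust}

\appendix
\section*{Appendix}

\section{Notation}

The letters $c$ and $C$ denote positive constants that may change from line to line. Unless stated otherwise, they depend only on $\sigma,r,d,\eta,\Sigma$. We write $[\Gamma]_m$ for the matrix of $\Pi_m\Gamma\Pi_m$ on $\Hz_m$. For $\beta\in\cF$ and $\Gamma\in\cG$, Assumption \ref{aseq} gives $\|\beta\|^2\le r$, $\|\beta\|_\omega^2\le r$ and
\begin{equation}\label{tails}
\|\Pi_m^\perp\beta\|^2\le\frac r{b_{m+1}},\qquad\|\Pi_m^\perp\beta\|_\omega^2\le\frac{r\omega_{m+1}}{b_{m+1}},\qquad\|\Pi_m^\perp\beta\|_\Gamma^2\le\frac{dr\gamma_{m+1}}{b_{m+1}}.
\end{equation}

\section{Preliminary results}

\begin{lem}\label{balance}
We have $R_n(t)=\max_{m\ge1}\min(\delta_m(t)/n,\omega_m/b_m)\ge1/n$. Moreover, there is $1\le m\le\lfloor\sqrt n\rfloor$ with $\delta_m(t)/n\le R_n(t)$ and $\omega_{m+1}/b_{m+1}\le\Sigma R_n(t)$.
\end{lem}

\begin{proof}
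The sequence $x_m:=\delta_m(t)/n$ is nondecreasing, the sequence $y_m:=\omega_m/b_m$ is nonincreasing, and $x_1=1/n\le y_1$. For $j\le m$ we have $\omega_j\ge y_mb_j\ge y_m$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{vm}
V_m\ge y_m\sum_{j\le m}\gamma_j^{-1}\ge y_mm^2/\Sigma.
\end{equation}
Hence there is a largest $m_*$ with $x_{m_*}\le y_{m_*}$. By monotonicity, both $\min_m\max(x_m,y_{m+1})$ and $\max_m\min(x_m,y_m)$ equal $\max(x_{m_*},y_{m_*+1})$. For the second claim take $m=\min(m_*,M)$. If $m_*>M$, then \eqref{vm} gives $y_{M+1}\le\Sigma V_{M+1}/n\le\Sigma x_{m_*}$.
\end{proof}

The next lemma is the standard combination of symmetrization, the contraction principle and the bounded differences inequality; see \cite[Chapters 6 and 11]{BLM}.

\begin{lem}\label{emp}
Let $T,T_1,\dots,T_N$ be i.i.d.\ in a separable Hilbert space, and let $U$ be a subset of its unit ball. Let $\phi:\mathbb R\to[0,\phi_\infty]$ be $L$-Lipschitz with $\phi(0)=0$. For either sign and every $x>0$, with probability at least $1-\exp(-2Nx^2/\phi_\infty^2)$,
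\[
\sup_{u\in U}\pm\Big\{\frac1N\sum_{i\le N}\phi(\ip{T_i}u)-\Ex\phi(\ip Tu)\Big\}\le2L\sqrt{\Ex\|T\|^2/N}+x.
\]
\end{lem}

\begin{lem}\label{iso}
Let $X_1,\dots,X_N$ be i.i.d., satisfy Assumption \ref{aball} and have covariance operator $\Gamma\in\cG$. There is $c=c(d,\eta,\Sigma)>0$ such that, for any integer $0\le M\le cN$, the operator $A:=\sum_iX_i\otimes X_i+\Pi_M^\perp$ satisfies $A\succeq cN\nabla_\gamma$ with probability at least $1-e^{-cN}$. On this event $A$ is invertible and, for all $m$ and $u\in\Hz_m$,
\begin{equation}\label{inv}
\ip{A^{-1}\nabla_\omega u}{\nabla_\omega u}\le\frac1{cN}\sum_{j\le m}\frac{\omega_j^2}{\gamma_j}[u]_j^2\le\frac{\Delta_m}{cN}\|u\|_\omega^2.
\end{equation}
\end{lem}

\begin{proof}
Put $L:=256\eta^2d\Sigma$, $Q:=\Gamma+(L/N)\Pi_M^\perp$ and $Q':=\Gamma+(L/N)\Id$. Both operators are invertible, being injective compact perturbations of a multiple of the identity. The operator $\Gamma^{1/2}(Q^{-1}-Q'^{-1})\Gamma^{1/2}$ has rank at most $M$ and is bounded above by $\Id$. Since $\tr\Gamma\le d\Sigma$, we obtain for $M\le N/(256\eta^2)$
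\[
\Ex\|Q^{-1/2}X\|^2\le M+Nd\Sigma/L\le N/(128\eta^2).
\]

Let $\mathcal H:=\{h:\|h\|_\Gamma=1,\ \|\Pi_M^\perp h\|^2\le N/L\}$, so that $\|Q^{1/2}h\|^2\le2$ on $\mathcal H$. Let $\phi(x):=\min(|x|,\eta)$. Since $\phi(x)\ge|x|-x^2/(4\eta)$, we have $\Ex\phi(\ip Xh)\ge3/(4\eta)$ on $\mathcal H$. Apply Lemma \ref{emp} with $T=\sqrt2Q^{-1/2}X$, $U=Q^{1/2}\mathcal H/\sqrt2$ and $x=1/(4\eta)$. With probability at least $1-\exp(-N/(8\eta^4))$,
\[
\frac1N\sum_i|\ip{X_i}h|\ge\frac1{4\eta}\qquad\text{for all }h\in\mathcal H.
\]
Then $\ip{Ah}h\ge N/(16\eta^2)$ on $\mathcal H$. If $\|h\|_\Gamma=1$ and $h\notin\mathcal H$, then $\ip{Ah}h\ge N/L$ directly. Thus $A\succeq(N/L)\Gamma\succeq N(dL)^{-1}\nabla_\gamma$.

In particular $A$ is injective, hence invertible. Finally, \eqref{inv} follows from the identity $\ip{A^{-1}f}f=\sup_h\{2\ip fh-\ip{Ah}h\}$.
\end{proof}

\section{Proof of Proposition \ref{level}}\label{applevel}

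Write $\rho:=\rho_k$. By Jensen's inequality $\Ex|\ip{X_1'}h|\ge\Ex|\ip Xh|/\sqrt2$, so Lemma \ref{iso} applies to the $X_i'$ with $\sqrt2\eta$ in place of $\eta$. Since $K\le7000\log_2n$, we can choose $n_0$ so that $n\ge n_0$ implies $N\ge n/(4K)$, $M\le cN$ and $e^{-cN}\le1/160$. Call the group $g$ \emph{good} if
\[
A_g\succeq cN\nabla_\gamma\qquad\text{and}\qquad\sum_{i\in I_g}\ip{X_i'}{\Pi_M^\perp\beta}^2\le160N\|\Pi_M^\perp\beta\|_\Gamma^2.
\]
This depends on the regressors only. By Lemma \ref{iso} and Markov's inequality, each group is bad with probability at most $1/80$. By Hoeffding's inequality, outside an event of probability $e^{-K/3200}$,
\begin{equation}\label{e1}
\text{at most $K/40$ groups are bad.}
\end{equation}

\emph{Step 1: the bias of a good group.} Put $f:=\Pi_M^\perp\beta$ and $G:=A_g-\Pi_M^\perp=\sum_{i\in I_g}X_i'\otimes X_i'$. Let $h_1:=-A_g^{-1}f$ and $h_2:=A_g^{-1}Gf=f+h_1$. Then $B_g=\Pi_Mh_1=\Pi_Mh_2$. Since $A_g\succeq\Pi_M^\perp$ and $A_g\succeq G$, the Cauchy--Schwarz inequality gives
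\[
\ip{A_gh_1}{h_1}\le\|f\|^2,\qquad\ip{A_gh_2}{h_2}\le\ip{Gf}f.
\]
For a good group, \eqref{tails} now yields $\|B_g\|_\gamma^2\le Cb_{M+1}^{-1}\min(1/N,\gamma_{M+1})$. We multiply this by $\max_{j\le M}\omega_j/\gamma_j$. For $j\le m$ we use the first term of the minimum. For $m<j\le M$ we use the second, together with
\[
\frac{\omega_j}{\gamma_j}\,\frac{\gamma_{M+1}}{b_{M+1}}\le\frac{\omega_j}{b_j}\le\frac{\omega_{m+1}}{b_{m+1}}.
\]
Since $1/N\le4K/n$, we obtain from \eqref{cond}, for $C_1$ large enough,
\begin{equation}\label{e2}
\|B_g\|_\omega^2\le C\max\Big(\frac{k\Delta_m}n,\frac{\omega_{m+1}}{b_{m+1}}\Big)\le\frac{\rho^2}4.
\end{equation}

\emph{Step 2: there is a centre in $\Hz_m$.} Let $T_g:=\Pi_mW_g$ if $g$ is good, and $T_g:=0$ otherwise. These variables are i.i.d. For a good group and $u\in\Hz_m$, the conditional second moment of $\ip{W_g}u_\omega$ given the regressors is
\[
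\sigma^2\ip{A_g^{-1}GA_g^{-1}\nabla_\omega u}{\nabla_\omega u}\le\sigma^2\ip{A_g^{-1}\nabla_\omega u}{\nabla_\omega u}.
\]
Apply \eqref{inv} first to $u\in\Sz_m$, and then to the vectors $\psi_j/\sqrt{\omega_j}$, summing over $j\le m$. This gives
\[
\sup_{u\in\Sz_m}\Ex\ip{T_g}u_\omega^2\le Ck\Delta_m/n,\qquad\Ex\|T_g\|_\omega^2/K\le CV_m/n.
\]
Now use Lemma \ref{emp} in $(\Hz_m,\|\cdot\|_\omega)$ with $\phi(y)=\min(1,2|y|/\rho)$ and $x=1/80$. For $C_1$ large enough, outside an event of probability $e^{-K/3200}$, all $u\in\Sz_m$ satisfy
\begin{equation}\label{e3}
\frac1K\#\{g:|\ip{T_g}u_\omega|>\rho/2\}\le\frac C\rho\Big(\sqrt{k\Delta_m/n}+\sqrt{V_m/n}\Big)+\frac1{80}\le\frac1{40}.
\end{equation}
By \eqref{dec} and \eqref{e1}--\eqref{e3}, $\Pi_m\beta$ is a centre in $\Hz_m$. Hence $\widehat m\ge m$.

\emph{Step 3: the selected centre is accurate.} Put $v:=\hb_k-\Pi_{\widehat m}\beta\in\Hz_{\widehat m}$. For $u\in\Sz_{\widehat m}$, the definition of a centre applied to $u$ and $-u$ shows that $|\ip{W_g+B_g-v}u_\omega|\le\rho$ for all but $K/10$ groups. By \eqref{e1} and \eqref{e2}, we get $|\ip{W_g-v}u_\omega|\le3\rho/2$ for all but $K/10+K/40=K/8$ groups. Lemma \ref{sign}, with $3\rho/2$ in place of $\rho$, gives $\|v\|_\omega\le3\rho$ outside a further event of probability $2e^{-K/8}$.

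Since $\widehat m\ge m$, we also have $\|\Pi_{\widehat m}^\perp\beta\|_\omega\le\rho$ by \eqref{tails} and \eqref{cond}, provided $C_1\ge r$. Thus $\|\hb_k-\beta\|_\omega\le4\rho$, except with probability at most $4e^{-K/3200}\le4\cdot8^{-k}$. \qed

\section{Proof of Theorem \ref{lower}}\label{applower}

Let $P_\beta$ be the law of the sample. Its Kullback--Leibler divergence from $P_{\beta'}$ is
\[
\mathrm{KL}(P_\beta,P_{\beta'})=n\|\beta-\beta'\|_\Gamma^2/(2\sigma^2).
\]
Put $\kappa:=\min(1,r,\sigma^2/(2d))$, fix $m\ge1$, and let $y:=\omega_m/b_m$ and $L:=\log_+(\Delta_m/t)$. By Lemma \ref{balance} it suffices to bound the maximal risk from below by multiples of $\min(V_m/n,y)$ and of $x:=\min(\Delta_mL/n,y)$.

\emph{The first bound.} Let $\zeta:=\min(1,ny/V_m)$. Consider the $2^m$ slopes in $\Hz_m$ with coordinates $\pm(\kappa\zeta/(n\gamma_j))^{1/2}$. They lie in $\cF$, because $b_j\le\omega_j/y$ for $j\le m$. The laws of two slopes that differ in one sign have divergence at most $2\kappa d/\sigma^2\le1$. Their affinity $\int\min(dP_\beta,dP_{\beta'})$ is therefore at least $1/(2e)$ \cite[Lemma 2.6]{T09}. Since $(z-\theta)^2+(z+\theta)^2\ge2\theta^2$, averaging over the signs as in Assouad's lemma bounds the maximal risk from below by
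\begin{equation}\label{ass}
\frac1{2e}\sum_{j\le m}\frac{\omega_j\kappa\zeta}{n\gamma_j}=\frac\kappa{2e}\min(V_m/n,y).
\end{equation}

\emph{The second bound.} If $x\le4\Delta_m/(\kappa n)$, it follows from \eqref{ass} and $\Delta_m\le V_m$. Otherwise $L>4$. Choose $j\le m$ with $\omega_j/\gamma_j=\Delta_m$, and let $\beta:=(\kappa x/\omega_j)^{1/2}\psi_j$. Then $\beta\in\cF$, $\|\beta\|_\omega^2=\kappa x$, and
\[
\mathrm{KL}(P_\beta,P_0)\le nx/(4\Delta_m)\le L/4.
\]
For the event $E:=\{\|\tb\|_\omega^2\ge\kappa x/4\}$, Markov's inequality gives
\[
P_0(E)\le4t/(\kappa nx)\le t/\Delta_m=e^{-L}.
\]
The data processing inequality gives $P_\beta(E)\log(1/P_0(E))\le\mathrm{KL}(P_\beta,P_0)+\log2$, so $P_\beta(E)\le1/2$. Outside $E$ the loss at $\beta$ is at least $\kappa x/4$. Hence the risk at $\beta$ is at least $\kappa x/8$. \qed

\section{Proof of Theorem \ref{sharp}}\label{appsharp}

Here $n$ is large, and constants may also depend on $q$ and on the sequences. All $o(\cdot)$ terms are uniform in $P\in\mathcal P$ and $\beta\in\cF$. Put $S_m^\circ:=(n[\Gamma]_m)^{-1}$, so that $S_m^\circ\preceq(d/n)\nabla_\gamma^{-1}$ on $\Hz_m$. Note that $\Lambda_m\ge\ell\to\infty$.

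\begin{lem}\label{event}
There is an event $\cE$, determined by the regressors and with $P(\cE^c)=o(1/n)$, on which $S_m\preceq(1+o(1))S_m^\circ$ and $v_m\le C\ell\Delta_m/n$ for all $m\le\bar M$.
\end{lem}

\begin{proof}
The bound on $v_m$ is Lemma \ref{iso} with $M=0$ and $N=n-n_1$. For the first bound apply Lemma \ref{emp} with $T=[\Gamma]_{\bar M}^{-1/2}\Pi_{\bar M}X$, $\phi(y)=\min(y^2,L^2)$, $L=(\log n)^{1/4}$ and $x=1/L$. With probability at least $1-\exp(-2n_1/L^6)$, all unit vectors $u$ satisfy
\[
\frac1{n_1}\sum_{i\le n_1}\ip{T_i}u^2\ge1-\eta^qL^{2-q}-4L\sqrt{\bar M/n_1}-1/L=1-o(1).
\]
Thus $S_{\bar M}^{-1}\succeq(1-o(1))n[\Gamma]_{\bar M}$, and this inequality passes to principal submatrices.
\end{proof}

\begin{lem}\label{select}
Conditionally on the first $n_1$ observations and on all regressors, every candidate $f$ satisfies
\[
(1-2/\ell)\,\Ex\|\check\beta-\beta\|_\omega^2\le(1+2/\ell)\|f-\beta\|_\omega^2+2\pen_{m(f)}+7\sigma^2\ell/n.
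\]
\end{lem}

\begin{proof}
Let $f'$ be a candidate, let $m:=\max(m(f),m(f'))\ge1$, and put $u:=f'-f\in\Hz_m$. Then
\[
\ip u{Z-\beta}_\omega=-\ip{A^{-1}\nabla_\omega u}\beta+\sigma\sum_{i>n_1}\epsilon_i\ip{A^{-1}\nabla_\omega u}{X_i}.
\]
Since $A\succeq\Id$ and $A\succeq\sum_{i>n_1}X_i\otimes X_i$, the absolute value of this expression is at most $\sqrt{v_m}\|u\|_\omega(\sqrt r+\sigma|\xi_{f'}|)$. Here $\xi_{f'}$ is standard normal or zero. Consequently,
\[
2\ip u{Z-\beta}_\omega\le\frac2\ell\big(\|f'-\beta\|_\omega^2+\|f-\beta\|_\omega^2\big)+2\ell v_m(r+\sigma^2\xi_{f'}^2).
\]
The penalty is nondecreasing in $m$, and $\pen_{m(f)}-\pen_{m(f')}\le2\pen_{m(f)}-\pen_m$. Take $f'=\check\beta$, and let $\xi_{(m)}^2$ be the maximum of $\xi_{f'}^2$ over all candidates of dimension at most $m$. The definition of $\check\beta$ gives
\[
(1-2/\ell)\|\check\beta-\beta\|_\omega^2\le(1+2/\ell)\|f-\beta\|_\omega^2+2\pen_{m(f)}+\sum_{m=1}^{\bar M}\big(2\ell v_m(r+\sigma^2\xi_{(m)}^2)-\pen_m\big)_+.
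\]

A sequence $w$ is determined by the positions and values of its steps. So the number $J_m$ of candidates of dimension at most $m$ satisfies
\[
J_m\le1+m+m(3m\log^2n)^{\Lambda_m^3}\le\exp(4\Lambda_m^4).
\]
Put $x_m:=2\log(m^2J_m)+2\log_+(nv_m)$. Once $\ell\ge2r+24\sigma^2$, we have $\pen_m\ge2\ell v_m(r+\sigma^2x_m)$. The Gaussian tail bound gives
\[
\Ex(\xi_{(m)}^2-x_m)_+\le2J_me^{-x_m/2}\le2/(m^2nv_m).
\]
The sum above thus has expectation at most $4\sigma^2(\ell/n)\sum_mm^{-2}\le7\sigma^2\ell/n$.
\end{proof}

Using $f=0$ on $\cE^c$, we deduce that for any candidate $f$ of deterministic dimension $m\ge1$,
\begin{equation}\label{oracle}
\Ex\|\check\beta-\beta\|_\omega^2\le(1+o(1))\,\Ex\big[\|f-\beta\|_\omega^2\mathbf 1_\cE\big]+C\ell^3(\Lambda_m^4+\log\Delta_m)\Delta_m/n.
\end{equation}

For positive definite $m\times m$ matrices define
\[
\Phi(\Omega,S):=\tr\big(\nabla_\omega(\Omega^{-1}+S^{-1})^{-1}\big),\qquad\Psi(w,S):=\max\{\Phi(\Omega,S):\Omega\succeq0,\ \tr(\nabla_w\Omega)\le1\},
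\]
where $\Phi$ is extended continuously to singular $\Omega$. This functional is the one used in \cite{PWX}. It is nondecreasing in each argument and jointly homogeneous of degree one.

\begin{lem}\label{saddle}
The minimum of \eqref{crit} equals $\Psi(w,S_m)$, and $H_wS_mH_w^\top\preceq S_m$.
\end{lem}

\begin{proof}
Write $S:=S_m$ and
\[
F(H,\Omega):=\tr\big(\nabla_\omega\{(H-\Id)\Omega(H-\Id)^\top+HSH^\top\}\big).
\]
The function \eqref{crit} is the maximum of $F(H,\Omega)$ over the compact convex set in the definition of $\Psi$. For fixed $\Omega$, the unique minimizer of $F$ is $\Omega(\Omega+S)^{-1}$, and the minimum is $\Phi(\Omega,S)$. As $F$ is convex in $H$ and affine in $\Omega$, the minimax theorem gives the first claim. It also shows that $H_w=\Omega(\Omega+S)^{-1}$ for a maximizing $\Omega$. With $\Omega':=S^{-1/2}\Omega S^{-1/2}$, the matrix $S^{-1/2}H_wS^{1/2}=\Omega'(\Omega'+\Id)^{-1}$ is a contraction. This is the second claim.
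\end{proof}

For the lower bound we follow the approach of \cite{BeL} and use the matrix van Trees inequality \cite{GL,GS}, in the following form. Let $\beta\in\Hz_m$ have prior density $g^2$, where $g$ is $C^1$ with compact support, and put $I_g:=4\int g'g'^\top$, where $g'$ is the gradient. Then in model \eqref{model} with Gaussian errors, the Bayes error matrix of any estimator satisfies
\begin{equation}\label{vt}
\Ex(\Pi_m\tb-\beta)(\Pi_m\tb-\beta)^\top\succeq(n[\Gamma]_m/\sigma^2+I_g)^{-1}.
\end{equation}

\begin{lem}\label{vantrees}
Let $\bar b:=\sigma^2b/r$ and $\tau:=n\gamma_m/(m\ell^2)$. If $\bar b_j\le e^{1/\ell}w_j+\tau$ for all $j\le m$, then
\[
\sigma^2\Psi(w,S_m^\circ)\le(1+o(1))\MM(P)+C\ell^3\Delta_m/n.
\]
\end{lem}

\begin{proof}
Write $S:=S_m^\circ$, and let $\Omega\succ0$ satisfy $\tr(\nabla_w\Omega)\le1$. We modify $\Omega$ in three steps.

First put $\Omega_1:=(\Omega^{-1}+S^{-1}/\ell)^{-1}$. Then $\Phi(\Omega_1,S)\ge\Phi(\Omega,S)/(1+1/\ell)$. Since $\Omega_1\preceq\Omega$ and $\Omega_1\preceq\ell S$,
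\[
\tr(\nabla_{\bar b}\Omega_1)\le e^{1/\ell}+\tau\ell\tr S\le e^{1/\ell}+d/\ell.
\]
Second, multiply $\Omega_1$ by a factor $1-o(1)$ to obtain $\Omega_2$ with $\tr(\nabla_{\bar b}\Omega_2)\le1-2/\ell$. This lowers $\Phi$ by at most the same factor.

Third, replace all eigenvalues of $\nabla_{\bar b}^{1/2}\Omega_2\nabla_{\bar b}^{1/2}$ that exceed $\ell^{-3}$ by $\ell^{-3}$. Call the resulting matrix $D=\nabla_{\bar b}^{1/2}\Omega_3\nabla_{\bar b}^{1/2}$. At most $\ell^3$ eigenvalues change. So $(\Omega_2^{-1}+S^{-1})^{-1}-(\Omega_3^{-1}+S^{-1})^{-1}$ has rank at most $\ell^3$ and lies between $0$ and $S$. Altogether,
\begin{equation}\label{three}
\Phi(\Omega,S)\le(1+o(1))\{\Phi(\Omega_3,S)+d\ell^3\Delta_m/n\}.
\end{equation}

Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to one on $(-\infty,1-1/\ell]$ and to zero on $[1,\infty)$, with $|\chi'|\le2\ell$. Let $\mathsf n$ be the standard normal density on $\mathbb R^m$, and put $Q(z):=z^\top Dz$ and $g_0:=\sqrt{\mathsf n}\,\chi(Q)$. Under $\mathsf n$, the variable $Q$ has mean at most $1-2/\ell$ and variance $2\tr D^2\le2\ell^{-3}$. Chebyshev's inequality gives $\int g_0^2\ge1-2/\ell$. For a unit vector $u$,
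\[
2\partial_ug_0=\sqrt{\mathsf n}\,\{-\chi(Q)\,u^\top z+4\chi'(Q)\,u^\top Dz\},
\]
which has $L^2$-norm at most $1+8\ell^{-2}$. The density proportional to $g_0^2$ therefore has information matrix at most $(1+o(1))\Id$.

Draw $z$ from this density and set $\beta:=\sigma\nabla_{\bar b}^{-1/2}D^{1/2}z$. Then $\|\beta\|_b^2=rQ(z)\le r$, and the law of $\beta$ has information matrix at most $(1+o(1))\sigma^{-2}\Omega_3^{-1}$. Now \eqref{vt} gives $\MM(P)\ge(1-o(1))\sigma^2\Phi(\Omega_3,S)$. Combine this with \eqref{three} and take the supremum over $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The ratio is at least one by definition, so we only need an upper bound. Given the regressors, for any $m\le\bar M$,
\begin{equation}\label{ls}
\bar\beta_m=\Pi_m\beta+B+W,\qquad W\sim N(0,\sigma^2S_m),\qquad B^\top S_m^{-1}B\le\sum_{i\le n_1}\ip{X_i}{\Pi_m^\perp\beta}^2.
\end{equation}
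The inequality holds because the fitted values of a least squares regression are an orthogonal projection of the responses.

\emph{Under Assumption \ref{asharp}.} Let $m=m_n$. The assumption implies $1/n=o(R_n^*)$. We may suppose that $b_m\le n\Delta_m$. Indeed, otherwise let $j\ge2$ be the first index with $b_j>n\Delta_j$, and replace $m$ by $j-1$. The first two terms in Assumption \ref{asharp} are then at most $1/n$, and the third does not increase.

Take $\bar b$ and $\tau$ as in Lemma \ref{vantrees}. For $j\le m$ define $w_j$ by rounding $\bar b_j$ down to the grid if $\bar b_j\ge\tau$, and by rounding $\bar b_1$ down otherwise. The grid is wide enough because $|\log\bar b_j|\le C\log n$. The sequence $w$ is nondecreasing and satisfies $w\le\bar b\le e^{1/\ell}w+\tau$. The number of its values is at most
\[
3+\ell\log_+(\bar b_m/\tau)\le3+\ell\log_+(Cm\ell^2\Delta_m/\gamma_m)\le C\ell\Lambda_m\le\Lambda_m^3.
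\]
Hence $f:=H_w\bar\beta_m$ is a candidate, and $\|\Pi_m\beta\|_w\le\sigma$. By \eqref{ls},
\[
f-\beta=\{(H_w-\Id)\Pi_m\beta+H_wW\}+H_wB-\Pi_m^\perp\beta.
\]
By Lemmas \ref{event} and \ref{saddle}, on $\cE$ the term in braces has conditional mean squared $\omega$-norm at most
\[
\sigma^2\Psi(w,S_m)\le(1+o(1))\sigma^2\Psi(w,S_m^\circ).
\]
The same lemmas give $\|H_wB\|_\omega^2\le C(\Delta_m/n)B^\top S_m^{-1}B$ on $\cE$. By \eqref{ls}, \eqref{tails} and Assumption \ref{asharp}, both $\Ex[\|H_wB\|_\omega^2\mathbf 1_\cE]$ and $\|\Pi_m^\perp\beta\|_\omega^2$ are $o(R_n^*)$. So are the remainders in \eqref{oracle} and in Lemma \ref{vantrees}, since $\log\Delta_m\le C\Lambda_m$. Minkowski's inequality, \eqref{oracle} and Lemma \ref{vantrees} now yield
\[
\Ex\|\check\beta-\beta\|_\omega^2\le(1+o(1))\MM(P)+o(R_n^*).
\]
Finally, $R_n^*\le C\MM(P)$ by Theorem \ref{lower}.

\emph{In configuration \textup{[P-E]}.} Let $m:=\lfloor(\log n-\sqrt{\log n})^{1/(2a)}\rfloor$ and $f:=\Pi_m\bar\beta_{\bar M}$. Apply \eqref{ls} in dimension $\bar M$. With Lemma \ref{event} and \eqref{tails} this gives
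\[
\Ex\big[\|f-\beta\|_\omega^2\mathbf 1_\cE\big]\le r\,m^{-2(p-s)}+C(V_m/n+\Delta_m\gamma_{\bar M+1}).
\]
The second term and the remainder in \eqref{oracle} are $O(\exp(-\frac12\sqrt{\log n}))$. So the risk of $\check\beta$ is at most $(1+o(1))\,r\,m^{-2(p-s)}$.

Now let $m':=\lceil(\log n)^{1/(2a)}\rceil$, and consider the two slopes $\pm(r/b_{m'})^{1/2}\psi_{m'}$ in $\cF$. Their laws have divergence at most $Cn\gamma_{m'}/b_{m'}\to0$, so their affinity tends to one by Pinsker's inequality. The two-point bound used in \eqref{ass} gives $\MM(P)\ge(1-o(1))\,r\,m'^{-2(p-s)}$. Since $m/m'\to1$, the proof is complete.
\end{proof}

\end{document}
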